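# A short proof of rigidity at a homoclinic tangency to a saddle-focus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashimoto, Kiriki and Soma studied three-dimensional diffeomorphisms with a quadratic homoclinic tangency to a saddle-focus with irrational rotation angle. They proved that a topological conjugacy preserves all the eigenvalues and is linear and conformal on the unstable manifold. We give a short elementary proof. The restrictions $H$ and $K$ of the conjugacy to the unstable and stable manifolds satisfy $\operatorname{Re}H(w)=K(\operatorname{Re}w)$ in suitable linear coordinates, and this identity reduces to Cauchy's functional equation. The proof covers every angle that is not a multiple of $\pi/2$ and needs no condition on the side of the tangency.

## 1. Introduction

### Setting

Let $f$ be a $C^1$ diffeomorphism of a 3-manifold with a fixed point $p$. Assume that in some $C^1$ coordinates $(z,t)\in\mathbb C\times\mathbb R$ centred at $p$,

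$$
f(z,t)=(\mu z,\lambda t),\qquad \mu=re^{i\theta},\quad r>1,\quad 0<|\lambda|<1. \tag{1}
$$

Extending the coordinates by iteration, we identify $W^u(p)$ with $\mathbb C$ and $W^s(p)$ with $\mathbb R$. Then $f$ acts on them as multiplication by $\mu$ and by $\lambda$.

A point $q\ne p$ of $W^s(p)\cap W^u(p)$ is a *one-sided homoclinic tangency* if:

- $T_qW^s(p)\subset T_qW^u(p)$;
- a short arc of $W^s(p)$ around $q$, with $q$ removed, lies strictly on one side of a small disc of $W^u(p)$ around $q$.

Every quadratic tangency is one-sided.

Let $(f,p,q)$ and $(f',p',q')$ be two such systems with one-sided homoclinic tangencies. Primes always refer to the second system and never denote derivatives. Let $h$ be a homeomorphism with

$$
h\circ f=f'\circ h,\qquad h(p)=p',\qquad h(q)=q'.
$$

Its restrictions to $W^u(p)$ and $W^s(p)$ are bijections $H:\mathbb C\to\mathbb C$ and $K:\mathbb R\to\mathbb R$. They fix $0$ and satisfy

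$$
H(\mu w)=\mu'H(w),\qquad K(\lambda s)=\lambda'K(s). \tag{2}
$$

**Theorem.**

**(A)** *We have $\dfrac{\log|\lambda|}{\log r}=\dfrac{\log|\lambda'|}{\log r'}$ and $\theta'\equiv\pm\theta \pmod{2\pi}$.*

**(B)** *Suppose that $\theta\notin\frac{\pi}{2}\mathbb Z$. Then $\lambda'=\lambda$, $r'=r$, the map $K$ is linear, and for some $c\in\mathbb C\setminus\{0\}$,*

$$
H(w)=cw\ \text{ if }\mu'=\mu,\qquad H(w)=c\bar w\ \text{ if }\mu'=\bar\mu .
$$

*The maps $H$ and $K$ are the same for all conjugacies that send $p$ to $p'$ and $q$ to $q'$.*

The second case in (B) becomes the first when the coordinate $z'$ is replaced by its complex conjugate.

### Previous results

Palis [7] discovered the invariance of the ratio of logarithms for tangencies on surfaces. Rigidity of the conjugacy on surfaces was developed by de Melo [4] and Posthumus [8].

For a saddle-focus, the invariance of the ratio is due to Newhouse, Palis and Takens [6, Chapter III], and the invariance of the angle is due to Dufraine [1]. Hashimoto, Kiriki and Soma reproved both facts in [3, Theorem A].

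Their main result, [3, Theorem B], gives $\lambda'=\lambda$, $r'=r$, and the conformal linearity and uniqueness of $H$. Beyond the setting above, it assumes that:

- $\theta/2\pi$ is irrational;
- the maps are $C^3$, the tangencies are quadratic, and $\lambda,\lambda'>0$ (negative eigenvalues are discussed in a remark);
- the tangencies are *positively associated* with the fixed points, a condition prescribing the side from which $W^s$ touches $W^u$.

Theorems A and B of [3] are therefore special cases of the Theorem.

The proof in [3] is the only proof of their Theorem B known to me. It finds a transverse homoclinic point and uses the inclination lemma to construct a sequence of bent discs in $W^u(p)$. Curvature estimates show that the folds of these discs converge to straight segments. Estimates of path metrics show that $h$ respects the folds in the limit. Rotation numbers and a dense family of segments then finish the argument.

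### What is new

The main contribution is the proof, which uses none of those constructions. We follow one explicit sequence of points past the tangency and obtain an inequality between $H$ and $K$. Symmetry makes it an equality, and the characteristic equation of $\mu$ then shows that $K$ is additive. Only first-order calculus and the linearity of continuous additive functions are needed.

The statement (B) is also stronger than that of [3]. It includes all rational angles outside $\frac{\pi}{2}\mathbb Z$, drops positive association, allows one-sided $C^1$ tangencies, and gives linearity on the stable manifold too.

Comparing the forward and backward passage times of points near a tangency is the classical idea of Palis and de Melo [7, 4]. The final step is a version of the classical fact that a plane homeomorphism preserving three families of parallel lines is affine.

## 2. Proof of the Theorem

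### Step 1. Passing near the fixed point

Choose boxes $B=\{|z|<\delta,\ |t|<\delta\}$ and $B'=\{|z'|<\delta',\ |t'|<\delta'\}$ on which $f$ and $f'$ have the form (1), with $h(B)\subset B'$.

The backward orbit of a point $(z,0)\in B$ stays in $B$. Hence the backward orbit of its image stays in $B'$, so the image lies in $\{t'=0\}$. Arguing likewise with forward orbits, we have in $B$

$$
h(z,0)=(H(z),0),\qquad h(0,t)=(0,K(t)).
$$

Thus $H$ and $K$ are continuous near $0$, and by (2) they are continuous everywhere. The same argument applies to $h^{-1}$, so $H$ and $K$ are homeomorphisms.

**Lemma.** *Let $x_k=(z_k,t_k)\in B$, write $h(x_k)=(z_k',t_k')$, and let $n_k\to\infty$ be integers.*

*(a) If $\mu^{n_k}z_k\to w$, then $\mu'^{\,n_k}z'_k\to H(w)$.*

*(b) If $\lambda^{-n_k}t_k\to s$, then $\lambda'^{\,-n_k}t'_k\to K(s)$.*

*Proof.* (a) By (2) we may subtract a constant from all the $n_k$, so we may assume $|w|<\delta$. For large $k$, the orbit segment from $x_k$ to $f^{n_k}(x_k)=(\mu^{n_k}z_k,\lambda^{n_k}t_k)$ then lies in $B$, and its endpoint tends to $(w,0)$. The image segment lies in $B'$, so its endpoint is $(\mu'^{\,n_k}z'_k,\lambda'^{\,n_k}t'_k)$. By continuity, this endpoint tends to $h(w,0)=(H(w),0)$.

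(b) Use the same argument with backward orbits, whose endpoints tend to $(0,s)$. ∎

The Lemma also holds for $h^{-1}$, with $H^{-1}$ and $K^{-1}$, on a box $B''\subset h(B)$ around $p'$.

We are free to multiply any of the coordinates $z,t,z',t'$ by a nonzero constant. Such a rescaling preserves (1), (2), the Lemma, and the form of the conclusions.

### Step 2. Passing near the tangency

Fix $N$ so large that $f^{j}(q)\in B$ and $f'^{\,j}(q')\in B''$ whenever $|j|\ge N$. Then $f^{-N}(q)$ lies in $\{t=0\}$, and $\hat q=f^N(q)$ has the form $(0,\hat t)$. For $x$ near $\hat q$, put

$$
g(x)=\text{the $t$-coordinate of } f^{-2N}(x).
$$

Define $\hat q'=h(\hat q)$ and $g'$ in the same way for $f'$. Part (b) of the Lemma, applied to the points $f^{-2N}(x_k)$, shows that if $x_k\to\hat q$ and $m_k\to\infty$, then

$$
\lambda^{-m_k}g(x_k)\to s\quad\Longrightarrow\quad \lambda'^{\,-m_k}g'(h(x_k))\to K(s). \tag{3}
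$$

The function $g$ is a $C^1$ submersion whose zero set is a disc of $W^u(p)$ around $\hat q$. This disc is tangent to the $t$-axis, so $dg_{\hat q}(z,t)=\operatorname{Re}(bz)$ for some $b\neq0$. Because the tangency is one-sided, $g(0,t)$ is nonzero and has constant sign for $t\ne\hat t$ near $\hat t$.

Replace $t$ by $-t$ if necessary to make this sign positive, and rescale $z$ so that $b=1$. The mean value theorem in the variable $z$ and the continuity of $dg$ give

$$
g(z,t)=g(0,t)+\operatorname{Re}z+o(|z|)\quad\text{as }(z,t)\to\hat q,
\qquad g(0,t)\ge 0=g(0,\hat t). \tag{4}
$$

Normalize $g'$ in the same way.

With these normalizations, **$K$ is increasing.** Indeed, the intermediate value theorem gives points $x_k\to\hat q$ on the $t$-axis with $g(x_k)=\lambda^{2k}$ for large $k$. Their images lie on the $t'$-axis near $\hat q'$, where $g'\ge0$. By (3), $K(1)\ge0=K(0)$, so the homeomorphism $K$ is increasing.

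### Step 3. An identity between $H$ and $K$

For each even $m>0$, let $n=n(m)$ be the least integer for which both numbers

$$
a_m=\lambda^{-m}\mu^{-n},\qquad a'_m=\lambda'^{\,-m}\mu'^{\,-n}
$$

have modulus at most $1$. Then $n\to\infty$ as $m\to\infty$, and minimality gives $\max(r|a_m|,\,r'|a'_m|)>1$. We may therefore restrict $m$ to a subsequence along which

$$
(a_m,a'_m)\to(a,a')\ne(0,0).
$$

Fix $w\in\mathbb C$ and consider the points

$$
x_m=(\mu^{-n}w,\ \hat t)\to\hat q,\qquad h(x_m)=(z'_m,t'_m)\to\hat q'.
$$

By (4),

$$
\lambda^{-m}g(x_m)=\operatorname{Re}(a_mw)+o(1)\to\operatorname{Re}(aw).
$$

By part (a) of the Lemma,

$$
\lambda'^{\,-m}z'_m=a'_m\,\mu'^{\,n}z'_m\to a'H(w).
$$

By (4) for $g'$,

$$
g'(h(x_m))\ \ge\ \operatorname{Re}z'_m+o(|z'_m|).
$$

Multiply this inequality by $\lambda'^{\,-m}>0$ and pass to the limit, using (3) on the left. We obtain

$$
K(\operatorname{Re}(aw))\ \ge\ \operatorname{Re}(a'H(w)).
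$$

Now exchange the two systems, keeping the same $m$ and $n$. The same inequality for $h^{-1}$, at the point $H(w)$, reads

$$
K^{-1}(\operatorname{Re}(a'H(w)))\ \ge\ \operatorname{Re}(aw).
$$

Since $K$ is increasing, the two inequalities give

$$
K(\operatorname{Re}(aw))=\operatorname{Re}(a'H(w))\qquad\text{for all }w\in\mathbb C. \tag{5}
$$

As $H$ and $K$ are bijections fixing $0$, (5) shows that $a=0$ if and only if $a'=0$. Hence both are nonzero. It follows that $m\log|\lambda|+n\log r$ and $m\log|\lambda'|+n\log r'$ are bounded along our subsequence, so

$$
\frac{\log|\lambda|}{\log r}=-\lim\frac nm=\frac{\log|\lambda'|}{\log r'}.
$$

This is the first assertion of (A).

Finally, take $az$ and $a'z'$ as new coordinates. Then (5) becomes $K(\operatorname{Re}w)=\operatorname{Re}H(w)$, and (2) yields

$$
K(\operatorname{Re}(\mu^jw))=\operatorname{Re}(\mu'^{\,j}H(w))\qquad(w\in\mathbb C,\ \ j=0,1,2). \tag{6}
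$$

### Step 4. Solving the identity

**Suppose that $\theta\notin\frac\pi2\mathbb Z$.** Put $\tau=2\operatorname{Re}\mu$ and $\tau'=2\operatorname{Re}\mu'$. Then $\tau\neq0$, and

$$
\mu^2=\tau\mu-r^2,\qquad \mu'^{\,2}=\tau'\mu'-r'^{\,2}.
$$

Since $\mu$ is not real, every $(x,y)\in\mathbb R^2$ equals $(\operatorname{Re}(\mu w),\operatorname{Re}w)$ for some $w$. The three equations (6) therefore give

$$
K(\tau x-r^2y)=\tau'K(x)-r'^{\,2}K(y)\qquad(x,y\in\mathbb R). \tag{7}
$$

Setting $y=0$ and $x=0$ in turn shows that the right side equals $K(\tau x)+K(-r^2y)$. As $\tau\ne0$, the map $K$ is additive. Being continuous, it is linear: $K(s)=\kappa s$ with $\kappa>0$.

Now (2) gives $\lambda'=\lambda$, and (7) gives $\tau'=\tau$ and $r'=r$. Hence $\mu'=\mu$ or $\mu'=\bar\mu$.

Put $u=H(w)-\kappa w$ in the first case and $u=H(w)-\kappa\bar w$ in the second. By (6) with $j=0,1$, we have $\operatorname{Re}u=\operatorname{Re}(\mu'u)=0$. Since $\mu'$ is not real, $u=0$.

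In the original coordinates, therefore, $K$ is linear, and $H(w)=cw$ or $H(w)=c\bar w$ according as $\mu'=\mu$ or $\mu'=\bar\mu$. The point $q$ has a nonzero coordinate in each of $W^u(p)$ and $W^s(p)$, so the condition $h(q)=q'$ determines both $H$ and $K$. This proves (B), and also (A) for these angles.

**Suppose that $\theta\in\frac\pi2\mathbb Z$.** Only the assertion about angles in (A) remains. Put $w=i$ in (6). The case $j=0$ shows that the nonzero number $H(i)$ is purely imaginary. The cases $j=1,2$ then show that $\mu^j$ is real if and only if $\mu'^{\,j}$ is real.

Thus if $\mu$ is purely imaginary, so is $\mu'$. If $\mu$ is real, so is $\mu'$, and (6) with $w=1$ gives $K(\mu)=\mu'K(1)$, so $\mu$ and $\mu'$ have the same sign. In both cases $\theta'\equiv\pm\theta\pmod{2\pi}$. ∎

## 3. Complements

**The additional modulus of [3].** By (B), the ratio $w_1/w_2$ of any two nonzero points of $W^u(p)=\mathbb C$ is preserved by $h$ if $\mu'=\mu$, and is conjugated if $\mu'=\bar\mu$. This contains [3, Corollary C].

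**Removing the linearity hypothesis.** Local linearity is a hypothesis in [3]. Our proof needs it only in a $C^1$ chart, so it can be removed using the following result, which was not used in Section 2.

> Let $0<\alpha\le1$. Suppose that a $C^{1,\alpha}$ local diffeomorphism of $\mathbb R^d$ has a hyperbolic saddle at which all contracting eigenvalues have one modulus and all expanding eigenvalues have one modulus. Then it is $C^1$ conjugate to its derivative near that point.

This is due to Hartman [2] for $\alpha=1$ and to Newhouse [5] in general.

**Corollary.** *Let $f,f'$ be $C^{1,\alpha}$ diffeomorphisms of 3-manifolds, $0<\alpha\le 1$. Let $p,p'$ be fixed points, each with a pair of non-real expanding eigenvalues and a real contracting eigenvalue, and let $q,q'$ be one-sided homoclinic tangencies to them. Then (A) and (B) hold, in $C^1$ linearizing coordinates, for every conjugacy sending $p$ to $p'$ and $q$ to $q'$.*

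*Proof.* The quoted result, followed by a real linear change of variables, provides coordinates of the form (1). The definition of a one-sided tangency does not depend on coordinates, so the Theorem applies. ∎

**The excluded angles.** For $\theta\in\frac\pi2\mathbb Z$, equations (2) and (6) have nonlinear solutions. For any $\beta>0$, take

$$
K(s)=\operatorname{sgn}(s)|s|^\beta,\qquad H(x+iy)=K(x)+iK(y),\qquad \lambda'=K(\lambda),\qquad \mu'=r^\beta e^{i\theta}.
$$

So (B) covers exactly the angles for which these equations force linearity. We make no claim about whether the nonlinear solutions are realized by conjugacies.
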